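\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Matching the Bethe ansatz to a harmonic trap for any number of attracting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of trial ground states is constructed for any number of spin-1/2 fermions with contact attraction in a 1D harmonic trap. The states satisfy all contact conditions and have continuous first derivatives elsewhere. For two atoms the family contains the exact solution at every coupling. For any atom number, an elementary member gives the exact energy in the limits of zero and infinite attraction, with explicit error bounds. The family also yields lower bounds. For $n$ pairs and $m$ unpaired atoms, the energy measured from that of $n$ free dimers is at least $(n^2+m^2)\hbar\omega/2$, which is its limit at strong attraction. A refinement given by one radial equation is also exact for two atoms and at zero coupling. The proof uses the Schur positivity of Lascoux--Leclerc--Thibon polynomials, whose continuum limit gives the Bethe wave functions of the paired gas.
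\end{abstract}

\maketitle

\section{Introduction}

A chosen number of fermionic atoms can now be prepared in the ground state of a one-dimensional (1D) trap \cite{Serwane}, and their pairing can be followed as the attraction is increased \cite{Zurn}. For a harmonic trap the two-atom problem has an exact solution \cite{Busch}. Without the trap, the problem is solvable for any number of atoms \cite{GY}. No exact solution is known when the trap and more than two atoms are present together.

It is therefore natural to build trial states from the Bethe ansatz. Rubeni, Foerster and Roditi \cite{Rubeni} joined a two-atom Bethe function to Gaussian tails. Liu, Ye, Li and Zhang \cite{Liu} made the derivative continuous at the junctions and obtained a better upper bound on the energy. Their state is accurate for repulsion but deteriorates with growing attraction, and the extension to more atoms was proposed but not carried out. Later trial states for $N$ atoms include products of pair functions \cite{Pair,Hryniuk} and superpositions of the states at zero and infinite repulsion \cite{Interp}. They give upper bounds whose accuracy is assessed numerically. The attractive gas has also been computed by diagonalization, coupled-cluster and Monte Carlo methods \cite{Numerics}. At strong attraction it is known from the Bethe ansatz and the local density approximation to behave as a gas of hard-core dimers and free unpaired atoms \cite{Dimers}.

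Here we go beyond Ref.~\cite{Liu} in two respects. First, we construct matched trial states for every number of atoms and every attraction. They include the exact two-atom state, and they reach the dimer limit with a proved error. Second, we bound the energy from both sides. In oscillator units, for $n$ spin-down and $n+m$ spin-up atoms with interaction $2c\,\delta(x-y)$ and $c\le0$, the simplest form of the result is
\begin{equation}
\frac{n^2+m^2}{2}\;\le\;E+nc^2\;\le\;\frac{(n+m)^2+n^2}{2}. \label{simple}
\end{equation}
The left side is the limit for $c\to-\infty$ and the right side is the value at $c=0$. The dimer picture thus holds as an inequality at every coupling, and we show this for every smooth convex confining trap. The full lower bound, in Eq.~(\ref{main}), is exact for two atoms, at zero coupling and at infinite attraction. We know of no earlier lower bound with these three properties.

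The trial states are built in Sec.~II, and the energy bounds are derived in Sec.~III. Section IV compares them with exact results and earlier approximations, and Sec.~V concludes.

\section{Trial Wave Function}

We set $\hbar$, the atomic mass and the trap frequency equal to one. The spin-up atoms are at $x=(x_1,\dots,x_{n+m})$ and the spin-down atoms at $y=(y_1,\dots,y_n)$, with $n\ge1$ and $m\ge0$. Put $N=2n+m$ and $z=(x,y)$. The Hamiltonian is
\begin{equation}
H=H_{\rm f}+\tfrac12|z|^2,\qquad H_{\rm f}=-\tfrac12\Delta-2\kappa\,\delta_z,\qquad \delta_z=\sum_{i,j}\delta(x_i-y_j),
\end{equation}
where $\kappa=-c\ge0$. A free dimer has energy $-\kappa^2$. By antisymmetry we may work on
\[
\Omega=\{x_1<\dots<x_{n+m},\ y_1<\dots<y_n\}
\]
with wave functions that vanish on $\partial\Omega$. The ground state energy $E$ is the infimum of $\langle\varphi|H|\varphi\rangle/\langle\varphi|\varphi\rangle$ over smooth real $\varphi$ with compact support in $\Omega$. Differential equations are meant in the sense of distributions on $\Omega$. We abbreviate
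\begin{equation}
E_0=\frac{(n+m)^2+n^2}{2},\qquad E_\infty=\frac{n^2+m^2}{2},\qquad d=2(E_0-E_\infty)=n(n+2m),\qquad \beta=\kappa\sqrt{2n}.
\end{equation}

\emph{The Bethe core.} Write $x'\prec x$ if $x'$ has one entry fewer than $x$ and $x_i\le x'_i\le x_{i+1}$ for all $i$. A Gelfand--Tsetlin pattern with top row $x$ is a chain of such rows, down to a row with one entry. Take one pattern below $x$ and one below $y$. These pairs of patterns form a polytope $\mathcal P(z)$ of dimension $g=E_0-N/2$.

For $p=0,\dots,n$, let $x^{(p)}$ be the row with $m+p$ entries, let $y^{(p)}$ be the row with $p$ entries, and put $z^{(p)}=(x^{(p)},y^{(p)})$. For $p\ge1$ define
\[
j_p^\uparrow(t)=\#\{i:x_i^{(p)}\le t\}-\#\{i:x_i^{(p-1)}\le t\},
\]
and define $j_p^\downarrow$ in the same way from $y$. Both take only the values 0 and 1. Their sum $j_p$ equals 0 far to the left and 2 far to the right. The position and the size of the $p$th pair are defined as
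\begin{equation}
w_p=\tfrac12\Big(\sum_i z_i^{(p)}-\sum_i z_i^{(p-1)}\Big),\qquad
D_p=\int(j_p^\uparrow-j_p^\downarrow)^2\,dt=\big|\{t:j_p(t)=1\}\big|.
\end{equation}
With $D=\sum_pD_p$, the core of the trial state is
\begin{equation}
h_\kappa(z)=\int_{\mathcal P(z)}e^{-\kappa D}. \label{h}
\end{equation}
It is positive in $\Omega$. Since $D$ is piecewise linear, it is piecewise a finite sum of polynomials times exponentials. For two atoms $h_\kappa=e^{-\kappa|x-y|}$.

\emph{Matching.} Each level of the patterns adds one dimer to a solution of the free-space problem. Let primes refer to the system with one pair fewer. Suppose that $u(z')$ is locally Lipschitz on $\overline{\Omega'}$, vanishes on $\partial\Omega'$ and solves $H'_{\rm f}u=\mathcal Eu$. We claim that, for real $q$,
\begin{equation}
(Ku)(z)=\int_{x'\prec x,\ y'\prec y}e^{-\kappa D_n+iqw_n}\,u(z')\,dz' \label{K}
\end{equation}
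has the same properties on $\Omega$, with eigenvalue $\mathcal E-\kappa^2+q^2/4$. For noninteracting particles, interlacing kernels of this kind are well known \cite{Warren}.

The Lipschitz property is clear. If two atoms of equal spin coincide, the range of one integration shrinks to a point, so $Ku$ vanishes on $\partial\Omega$.

To obtain the equation, write the kernel on $\Omega\times\Omega'$ as $K=Je^S$. Here $J$ is the indicator of the interlacing conditions and $S=-\kappa D_n+iqw_n$. On the support of $J$,
\begin{equation}
D_n=-\sum_{\alpha<\alpha'}e_\alpha e_{\alpha'}|t_\alpha-t_{\alpha'}|, \label{charges}
\end{equation}
where $t_\alpha$ runs over all entries of $z$ and $z'$, with $e_\alpha=1$ for $x,y'$ and $e_\alpha=-1$ for $y,x'$. The terms of equal spin are linear there, and we extend them linearly. Then $S$ has kinks only where an up entry meets a down entry.

Let $\Box=\Delta_z-\Delta_{z'}$, and let $[\cdot,\cdot]$ be the bilinear form with the same signature. The kinks of $S$ are transversal to the faces of the support of $J$. Smoothing the absolute values and passing to the limit therefore justifies the product rule
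\[
\Box K=e^S\big(\Box J+2[\nabla J,\nabla S]+J\,\Box S+J[\nabla S,\nabla S]\big).
\]
The four terms are as follows.

(i) Two faces that share a variable do not meet in $\Omega\times\Omega'$. Locally, $J$ is thus a product of step functions of differences such as $x_i-x_j'$, in disjoint pairs of variables. Hence $\Box J=0$.

(ii) On a face $x_i=x'_j$, the second term is proportional to $(\partial_{x_i}+\partial_{x'_j})S$. Moving the two coinciding entries together changes neither $D_n$ nor $w_n$, so this term vanishes. The same holds for $y$.

(iii) The operator $\Box$ annihilates $|x_i-y'_j|$ and $|x'_i-y_j|$. Equation (\ref{charges}) then gives $\Box S=-4\kappa(\delta_z-\delta_{z'})$.

(iv) Each entry of $z$ raises $j_n$ by one, and each entry of $z'$ lowers it by one. The derivative of $S$ with respect to the entry is $\pm(\kappa+iq/2)$ at a step between 0 and 1, and $\pm(-\kappa+iq/2)$ at a step between 1 and 2. Each step is taken upward once more than downward. Hence
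\[
[\nabla S,\nabla S]=(\kappa+iq/2)^2+(-\kappa+iq/2)^2=2\kappa^2-q^2/2 .
\]

Together these give
\begin{equation}
(H_{\rm f}-H'_{\rm f})K=(q^2/4-\kappa^2)K \qquad\text{on }\Omega\times\Omega'. \label{inter}
\end{equation}
Test this against $\varphi(z)u(z')$, with $\varphi$ smooth and compactly supported in $\Omega$. The function $\tilde\varphi(z')=\int\varphi K\,dz$ is Lipschitz, has bounded support and vanishes on $\partial\Omega'$. For smooth $u$ with compact support in $\Omega'$ we get
\[
\int(H_{\rm f}\varphi)\,Ku-\int\tilde\varphi\,H'_{\rm f}u=(q^2/4-\kappa^2)\int\varphi\,Ku .
\]
With the second term read as a quadratic form, all terms are continuous in $u$ in the local $H^1$ norm. The identity therefore extends to the given $u$, for which the second term equals $\mathcal E\int\varphi\,Ku$. This proves the claim.

\emph{The dimers as a random matrix.} Fix $z\in\Omega$ and choose a point of $\mathcal P(z)$ uniformly. We show that there is a random Hermitian $n\times n$ matrix $M$, defined jointly with $D$ and $x^{(0)}$, with two properties.
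\begin{itemize}
\item[(a)] The diagonal of $M$, together with $D$ and $x^{(0)}$, has the law of $(w,D,x^{(0)})$.
\item[(b)] The law of $(M,D,x^{(0)})$ is invariant under $M\to UMU^\dagger$ for every unitary $U$.
\end{itemize}

We need the following theorem. Let $T$ and $T'$ run over the semistandard tableaux of two fixed skew shapes, with entries in $\{1,\dots,n\}$. Put $A_p(l)=1$ if $T$ has the entry $p$ in a cell whose column index minus row index is $l$, and $A_p(l)=0$ otherwise. Define $B_p(l)$ in the same way from $T'$, and set
\begin{equation}
\operatorname{inv}=\sum_l\Big[\sum_{p>p'}A_p(l)B_{p'}(l)+\sum_{p<p'}A_p(l+1)B_{p'}(l)\Big].
\end{equation}
Let $\#p$ be the total number of entries $p$ in $T$ and $T'$. Then
\begin{equation}
\sum_{T,T'}\tau^{\operatorname{inv}}\prod_pX_p^{\#p}=\sum_{I,\nu}C_{I\nu}\,\tau^I s_\nu(X_1,\dots,X_n),\qquad C_{I\nu}\ge0, \label{LLT}
\end{equation}
where $s_\nu$ are the Schur polynomials. The left side is the Lascoux--Leclerc--Thibon (LLT) polynomial \cite{LLT} of the two shapes, in the form given in Ref.~\cite{HHL}. Its positivity is due to Carr\'e and Leclerc and to van Leeuwen \cite{CL}; see also Ref.~\cite{RB}. Vertex-model descriptions of LLT polynomials, which are close to the counting below, appear in Ref.~\cite{Vertex}. A limit at fixed $\tau$ is studied in Ref.~\cite{ABW}.

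After a translation we may assume that all entries of $z$ are positive. Consider integer patterns with top rows $\lfloor Lx\rfloor$ and $\lfloor Ly\rfloor$, and read their rows in decreasing order as partitions. Rescaled by $1/L$, their uniform distribution converges to the uniform distribution on $\mathcal P(z)$ as $L\to\infty$. Given the row $\mu=Lx^{(0)}$, the remaining rows $z^{(1)},\dots,z^{(n)}$ form a uniformly distributed pair $(T,T')$ of shapes $\lfloor Lx\rfloor/\mu$ and $\lfloor Ly\rfloor$. For this pair $\#p=2Lw_p$.

In this paragraph $O(1)$ denotes a bound depending only on $N$. Apart from $O(1)$ values of $l$, we have $A_p(l)=1-j_p^\uparrow(l/L)$ for $l>0$ and $A_p(l)=0$ for $l\le0$. The same holds for $B_p$ and $j_p^\downarrow$. Each $A_p$ has $O(1)$ jumps. Therefore
\begin{align*}
LD&=\sum_{l,p}(A_p+B_p-2A_pB_p)+O(1),\\
\operatorname{inv}&=\sum_l\Big(\sum_pA_p\Big)\Big(\sum_pB_p\Big)-\sum_{l,p}A_pB_p+O(1),
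\end{align*}
with all arguments equal to $l$. The sums $\sum_pA_p(l)$ and $\sum_pB_p(l)$ are fixed by the shapes. Thus $D=D^{L}+O(1/L)$, where $D^L=(2\operatorname{inv}+C)/L$ and $C$ depends only on the shapes.

By Eq.~(\ref{LLT}), the characteristic function of $w$, conditioned on $\mu$ and $D^L$, is a convex combination of the functions $s_\nu(e^{iq/2L})/s_\nu(1,\dots,1)$. The Weyl character formula and the Harish-Chandra--Itzykson--Zuber (HCIZ) formula \cite{HCIZ} give
\[
\frac{s_\nu(e^{iq/2L})}{s_\nu(1,\dots,1)}=\int dU\exp\!\Big(i\Tr\big[\operatorname{diag}(q)\,U\operatorname{diag}(\nu/2L)\,U^\dagger\big]\Big)+o(1)
\]
for fixed $q\in\mathbb R^n$, uniformly for $\nu_1=O(L)$. Draw $\nu$ with the weights of the convex combination, draw $U$ from Haar measure, and put $M^L=U\operatorname{diag}(\nu/2L)U^\dagger$. The triples $(M^L,D^L,\mu/L)$ are uniformly bounded, so a subsequence converges in law. The limit satisfies (a) and (b).

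We also conjugate $\operatorname{diag}(x^{(0)})$ by an independent Haar unitary, obtaining an $m\times m$ matrix $M_0$. We regard $\xi=(\sqrt2M,M_0)$ as a vector in $\mathbb R^{2E_\infty}$, with $|\xi|^2=2\Tr M^2+\Tr M_0^2$. Let $\rho_z$ be the law of $(\xi,D)$ multiplied by the volume of $\mathcal P(z)$. This positive measure has two properties that we need.

The first concerns the functions
\begin{equation}
h_{\kappa,k}(z)=\int e^{-\kappa D+ik\cdot\xi}\,d\rho_z ,\qquad h_{\kappa,0}=h_\kappa .
\end{equation}
Write $k=(P/\sqrt2,P_0)$. By (a) and (b), $\Tr PM$ may be replaced by $q\cdot w$, where $q$ lists the eigenvalues of $P$. The volume of the rows below $x^{(0)}$ is proportional to the Vandermonde determinant of $x^{(0)}$. By the HCIZ formula, its product with the average of $e^{i\Tr P_0M_0}$ is a Slater determinant of plane waves, or a limit of such determinants, with energy $\frac12\Tr P_0^2$. Thus $h_{\kappa,k}$ arises from this determinant by $n$ applications of Eq.~(\ref{K}). It is the Bethe function of $n$ dimers and $m$ free atoms, and
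\begin{equation}
(H_{\rm f}+n\kappa^2)h_{\kappa,k}=\tfrac12|k|^2h_{\kappa,k},\qquad
z\cdot\nabla h_{\kappa,k}=(g+\kappa\partial_\kappa+k\cdot\nabla_k)h_{\kappa,k}. \label{bethe}
\end{equation}
The second identity follows by dilating the patterns.

The second property concerns the support. For a smooth convex function $V$, integration by parts gives
\begin{equation}
\sum_iV(z_i^{(p)})-\sum_iV(z_i^{(p-1)})-2V(w_p)=\int[V'(t)-V'(w_p)]\,[2\Theta(t-w_p)-j_p(t)]\,dt,
\end{equation}
where $\Theta$ is the step function. The integrand is nonnegative. For $V(t)=t^2$ it equals $2|t-w_p|$ on a set of measure $D_p$, so the integral is at least $D_p^2/2$. We sum over $p$ and use $\sum_pD_p^2\ge D^2/n$. By (b), every point in the support of $(M,D,x^{(0)})$ stays in the support when $M$ is diagonalized. By (a), the eigenvalues of $M$ therefore obey the inequalities just found for $w$. On the support of $\rho_z$ we obtain
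\begin{align}
\sum_iV(z_i)&\ge2\Tr V(M)+\Tr V(M_0), \label{convex}\\
\sigma:=|z|^2-|\xi|^2&\ge D^2/(2n). \label{support}
\end{align}

\emph{The trial states.} For a smooth function $G(\zeta,\xi)$, put $\mathcal KG(z)=\int e^{-\kappa D}G(|z|^2,\xi)\,d\rho_z$. Then
\begin{equation}
(H_{\rm f}+n\kappa^2)\,\mathcal KG=\mathcal K\Big[-\tfrac12\Delta_\xi G-2\zeta\,\partial_\zeta^2G-(2E_0-2\kappa D)\,\partial_\zeta G-2\xi\cdot\nabla_\xi\partial_\zeta G\Big], \label{KG}
\end{equation}
where $D$ stays under the integral. For $G=\phi(\zeta)e^{ik\cdot\xi}$ this is the product rule combined with Eq.~(\ref{bethe}) and $N+2g=2E_0$. For $z$ in a bounded set, a general $G$ can be cut off and expanded in such products by a Fourier transform. The same expansion shows that $\mathcal KG$ is locally Lipschitz.

Our trial states are
\begin{equation}
\Psi_F(z)=\int e^{-\kappa D-|\xi|^2/2}F(\sigma)\,d\rho_z , \label{trial}
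\end{equation}
with a smooth function $F$. Insert $G=e^{-|\xi|^2/2}F(\zeta-|\xi|^2)$ in Eq.~(\ref{KG}). One has
\begin{align*}
\Delta_\xi G&=e^{-|\xi|^2/2}\big[(|\xi|^2-2E_\infty)F+4(|\xi|^2-E_\infty)F'+4|\xi|^2F''\big],\\
\xi\cdot\nabla_\xi\partial_\zeta G&=-e^{-|\xi|^2/2}|\xi|^2(F'+2F'').
\end{align*}
Adding the trap potential gives
\begin{equation}
(H+n\kappa^2-E_\infty)\Psi_F=\int e^{-\kappa D-|\xi|^2/2}\Big[-2\sigma F''-(d-2\kappa D)F'+\frac\sigma2F\Big]d\rho_z . \label{local}
\end{equation}
The right side is locally bounded. Hence $\Psi_F$ has the correct cusp at every contact and a continuous gradient elsewhere. The choice $F=e^{-\sigma/2}$ gives the elementary state
\begin{equation}
\Psi_*(z)=h_\kappa(z)\,e^{-|z|^2/2}. \label{star}
\end{equation}

\section{Variational Principle}

\emph{Lower bound.} We use the local-energy argument of Barta \cite{Barta}. Suppose that $\Psi>0$ is locally Lipschitz and that $(H-\mathcal E)\Psi\ge0$ near the support of $\varphi$. Testing with $\varphi^2/\Psi$ and using $\nabla(\varphi^2/\Psi)\cdot\nabla\Psi\le|\nabla\varphi|^2$ gives $\langle\varphi|H|\varphi\rangle\ge\mathcal E\langle\varphi|\varphi\rangle$.

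Define the radial eigenvalue
\begin{equation}
\eta_d(\beta)=\min_f\frac{\int_0^\infty(f'^2+r^2f^2)\,\varpi\,dr}{2\int_0^\infty f^2\,\varpi\,dr}>0,\qquad \varpi(r)=r^{d-1}e^{-2\beta r}. \label{eta}
\end{equation}
The minimizer $f$ is positive and solves $(\varpi f')'=\varpi(r^2-2\eta_d)f$. It is a power series in $r$ with $f'(0)=0$. The function $\varpi f'$ vanishes at $0$, and by finiteness of the energy also at $\infty$. It first decreases and then increases, so $f'\le0$. In terms of $F(\sigma)=f(\sqrt\sigma)$,
\begin{equation}
-2\sigma F''-(d-2\beta\sqrt\sigma)F'+\frac\sigma2F=\eta_dF,\qquad F'\le0. \label{radial}
\end{equation}
Equation (\ref{support}) says that $\kappa D\le\beta\sqrt\sigma$. The bracket in Eq.~(\ref{local}) is therefore at least $\eta_dF$.

Since $F''$ may grow like $\sigma^{-1/2}$ at the origin, we apply this to the smooth function $F(\sigma+\epsilon)$. The bracket is then at least $\eta_dF+2\epsilon F''-\epsilon F/2$, evaluated at $\sigma+\epsilon$. On bounded sets this is $[\eta_d-O(\sqrt\epsilon)]F$. As $\rho_z$ is positive, Barta's argument applies to each $\varphi$. Letting $\epsilon\to0$ gives
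\begin{equation}
E+n\kappa^2\ge E_\infty+\eta_d(\beta). \label{lower}
\end{equation}

A bound in closed form follows from $F=e^{-a\sigma/2}$ with $0\le a<1$. The bracket divided by $F$ is then at least $ad/2-a\beta\sqrt\sigma+(1-a^2)\sigma/2$. Minimizing over $\sigma$ yields
\begin{equation}
E+n\kappa^2\ge E_\infty+\frac{ad}2-\frac{n\kappa^2a^2}{1-a^2}. \label{closed}
\end{equation}
For $\kappa>0$ take $a=1/(1+t)$ with $t=\kappa\sqrt{n/d}$. Since $a\ge1-t$ and $a^2/(1-a^2)\le1/(2t)$, we get
\begin{equation}
E+n\kappa^2\ge E_0-\kappa\sqrt{nd}. \label{weak}
\end{equation}

The argument also covers any smooth convex trap $V$ that tends to infinity at both ends. Let $e_j^{\rm d}$ and $e_j^{\rm a}$ be the levels of $-\frac14\partial^2+2V$ and $-\frac12\partial^2+V$, in increasing order. The matrix Hamiltonian $-\frac12\Delta_\xi+2\Tr V(M)+\Tr V(M_0)$ has a smooth positive ground state $G(\xi)$. Its energy is the sum of the lowest $n$ dimer levels and the lowest $m$ atomic levels \cite{BIPZ}. Equations (\ref{KG}) and (\ref{convex}) allow Barta's argument with $\Psi=\mathcal KG$. The ground state energy $E_V$ in this trap thus obeys
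\begin{equation}
E_V+n\kappa^2\ge\sum_{j=1}^ne_j^{\rm d}+\sum_{j=1}^me_j^{\rm a}. \label{general}
\end{equation}

\emph{Upper bound from the two-atom energy.} Use the core $h_t$ with a coupling $t$ that need not equal $\kappa$. Equation (\ref{bethe}) gives
\begin{equation}
H\big(e^{-|z|^2/2}h_t\big)=e^{-|z|^2/2}\big[E_0-nt^2+t\partial_t+2(t-\kappa)\delta_z\big]h_t . \label{ht}
\end{equation}
The functions $h_t$ and $|\nabla h_t|/(1+t)$ are bounded by a polynomial in $|z|$, uniformly in $t\ge0$. These states, and the following superposition, therefore have finite energy:
\begin{equation}
\Psi^{(s)}=e^{-|z|^2/2}\int_0^\infty W(t)\,h_t\,dt,\qquad W(t)=t^{s-1}e^{-nt^2/2}.
\end{equation}
The weight is modeled on the integral representation of the parabolic cylinder function. For $\kappa>0$, choose $s>0$ so that the mean of $t$ with weight $W$ is $\kappa$. This condition reads
\begin{equation}
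\beta=\frac{2\,\Gamma(\frac{s+1}2)}{\Gamma(\frac s2)}. \label{s}
\end{equation}
Using $(tW)'=(s-nt^2)W$ and $\int(t-\kappa)W\,dt=0$, we find
\[
(H-E_0+s)\Psi^{(s)}=2\delta_z\,e^{-|z|^2/2}\int_0^\infty(t-\kappa)(h_t-h_\kappa)\,W\,dt .
\]
The right side is nonpositive, because $h_t$ is nonincreasing in $t$. Pairing with $\Psi^{(s)}\ge0$ gives $E\le E_0-s$.

For $d=1$, the substitution $\phi=fe^{-\beta r}$ turns Eq.~(\ref{eta}) into an oscillator with $\phi'(0)=-\beta\phi(0)$. Its positive solution is the parabolic cylinder function $D_{-s}(\sqrt2r)$, with $s$ given by Eq.~(\ref{s}). Hence $\eta_1(\beta)=\frac12-s+n\kappa^2$. Combining this with Eq.~(\ref{lower}), we arrive at our main result: for all $n\ge1$, $m\ge0$ and $\kappa\ge0$,
\begin{equation}
\boxed{\;E_\infty+\eta_d(\beta)\;\le\;E+n\kappa^2\;\le\;E_\infty+\frac{d-1}2+\eta_1(\beta).\;} \label{main}
\end{equation}
The mean of $t^2$ with weight $W$ is $s/n$, so $s\ge n\kappa^2$ and $\eta_1\le\frac12$. Equation (\ref{simple}) follows.

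\emph{Error of the elementary state.} Let $E_*$ be the expectation value of $H$ in the state $\Psi_*$. We write $\Psi_*^2$ as an integral over two points of $\mathcal P(z)$, and let $\mathcal D$ be the sum of their values of $D$. Including $z$, there are $N+2g=2E_0$ variables. Let $\langle\cdot\rangle$ be the average over them with weight $e^{-\kappa\mathcal D-|z|^2}$. Equation (\ref{ht}) at $t=\kappa$ gives
\begin{equation}
E_*+n\kappa^2=E_0-\tfrac12\kappa\langle\mathcal D\rangle . \label{Estar}
\end{equation}

We first bound the dimension of the set $\mathcal D=0$. If $D_p=0$, then $x^{(p)}\cup y^{(p-1)}=y^{(p)}\cup x^{(p-1)}$, counting multiplicities. By induction, $D=0$ forces $x^{(p)}=y^{(p)}\cup x^{(0)}$ for all $p$. In particular the two copies share the row $x^{(0)}$. All variables are then fixed by the $n^2$ spin-down variables and by the $m^2$ variables in and below $x^{(0)}$. The set thus has dimension at most $2E_\infty$.

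Now divide the domain into cones according to the order of all $2E_0$ variables. In each cone use as coordinates the gaps $\tau_j\ge0$ between consecutive variables, and the midpoint of the two extreme variables. Then $\mathcal D=\sum_j\alpha_j\tau_j$ with nonnegative integers $\alpha_j$. By the dimension count, at least $d$ of the $\alpha_j$ are nonzero.

We integrate by parts in each cone along $v=\sum_{\alpha_j\ne0}\tau_j\,\partial/\partial\tau_j$. There are no boundary terms, the divergence of $v$ is at least $d$, and $v\mathcal D=\mathcal D$. A unit change of one gap moves every variable by $\pm\frac12$, so $v|z|^2\le\sqrt N\,|z|\,\mathcal D$. Therefore
\[
\kappa\langle\mathcal D\rangle\ge d-\sqrt N\,\langle|z|\mathcal D\rangle .
\]
Dilating all variables gives the identities
\[
\kappa\langle\mathcal D\rangle+2\langle|z|^2\rangle=2E_0,\qquad
\kappa\langle|z|\mathcal D\rangle+2\langle|z|^3\rangle=(2E_0+1)\langle|z|\rangle .
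\]
Since $2E_0+1\le N^2$, they imply $\kappa\langle|z|\mathcal D\rangle\le(2E_0+1)\sqrt{E_0}\le N^3/\sqrt2$. Hence
\begin{equation}
E_*+n\kappa^2\le\min\Big\{E_0,\ E_\infty+\frac{N^{7/2}}{2\sqrt2\,\kappa}\Big\}. \label{strong}
\end{equation}
Subtracting the lower bounds (\ref{lower}) and (\ref{weak}) gives the error of the elementary state:
\begin{equation}
0\le E_*-E\le\min\Big\{\kappa\sqrt{nd},\ \frac d2,\ \frac{N^{7/2}}{2\sqrt2\,\kappa}\Big\}. \label{error}
\end{equation}

\emph{Uniformity in the atom number.} For $m=0$, the dimer limit can be reached uniformly in $n$ by a hard-rod construction \cite{Nagamiya}. Put $\gamma=\kappa/\sqrt n$ and assume $\gamma\ge1$. Let $\theta=2+\frac32\ln\gamma$ and $\ell=\theta/\kappa$, and define $\chi(r)=\max\{e^{-\kappa|r|}-e^{-\theta},0\}$.

Let $\Phi$ be the ground state of $n$ free fermions of mass 2 in the trap. We restrict it to increasing arguments and set it to zero elsewhere. Its kinetic and potential energies both equal $n^2/4$. The state
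\[
\Phi(X_1,\dots,X_n)\prod_i\chi(x_i-y_i),\qquad X_i=\frac{x_i+y_i}2-\ell\Big(i-\frac{n+1}2\Big),
\]
vanishes outside $\Omega$, since on its support $x_{i+1}-x_i\ge X_{i+1}-X_i$, and likewise for $y$. For $\theta\ge2$,
\begin{gather*}
\kappa\int\chi^2=1-4e^{-\theta}+(3+2\theta)e^{-2\theta}\ge\tfrac12,\\
\int(\chi'^2+\kappa^2\chi^2)-2\kappa\chi(0)^2=2\int_0^\ell(\chi'+\kappa\chi)^2=2\theta\kappa e^{-2\theta}.
\end{gather*}
We drop the attraction between different pairs and estimate the shift of the $X_i$ by the triangle inequality. This gives
\[
E+n\kappa^2\le\frac{n^2}4+\bigg(\frac n2+\ell\sqrt{\frac{n(n^2-1)}{12}}\bigg)^2+\frac{n\ell^2}4+4n\theta\kappa^2e^{-2\theta}.
\]
Since $12^{-1/2}+4e^{-4}<\frac12$, we conclude that for every $n$ and $\gamma\ge1$,
\begin{equation}
\frac12\le\frac{E+n\kappa^2}{n^2}\le\frac12+\frac\theta{2\gamma}+\frac{\theta^2}{4\gamma^2}. \label{uniform}
\end{equation}
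At the other end, Eqs.~(\ref{simple}) and (\ref{weak}) place the same ratio between $1-\gamma$ and 1.

\section{Comparison}

For two atoms $d=1$, and the two sides of Eq.~(\ref{main}) coincide. Equation (\ref{s}) becomes the quantization condition of Ref.~\cite{Busch}; in the notation of Ref.~\cite{Liu}, $s=-\varepsilon$ and $\beta=1/a_{1D}$. The measure $\rho_z$ is a point mass, Eq.~(\ref{support}) is an equality, and
\begin{equation}
\Psi_F=e^{-(x+y)^2/4}\,e^{-\kappa|x-y|}\,f\big(|x-y|/\sqrt2\big).
\end{equation}
With $f$ the minimizer of Eq.~(\ref{eta}), this is the exact ground state for either sign of $c$. The deviations of the energy and of the wave function found in Refs.~\cite{Rubeni,Liu} are thus absent.

For three atoms, $n=m=1$, the core is
\begin{equation}
\kappa h_\kappa=\begin{cases}
e^{-\kappa(y-x_1)}+e^{-\kappa(x_2-y)}-2e^{-\kappa(x_2-x_1)},&x_1<y<x_2,\\[2pt]
\big|e^{-\kappa|x_1-y|}-e^{-\kappa|x_2-y|}\big|,&\text{otherwise}.
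\end{cases}
\end{equation}
It is the threshold solution of McGuire's attractive impurity problem \cite{McGuire}, and its cusps can be checked directly. First-order perturbation theory gives $E_0-E\simeq3\kappa/\sqrt{2\pi}$. The upper and lower bounds in Eq.~(\ref{main}) give $2\kappa/\sqrt{2\pi}$ and $4\kappa/\sqrt{2\pi}$ for this quantity, since $\eta_d'(0)=-\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$.

For general $N$, the lower bound is exact at $\kappa=0$ because $\eta_d(0)=d/2$. By Eq.~(\ref{strong}), its absolute error also vanishes as $\kappa\to\infty$, although $E$ itself diverges. The constant on the left of Eq.~(\ref{simple}) therefore cannot be raised for any $n$ and $m$. The standard Hall--Post decomposition into two-body Hamiltonians \cite{HP}, applied to the $n^2$ pairs of opposite spin at $m=0$, gives a lower bound that behaves as $-n^3\kappa^2$ at strong attraction. Ours gives the correct leading term $-n\kappa^2$ and the correct constant $n^2/2$.

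The trial states of Refs.~\cite{Pair,Hryniuk,Interp} are designed to be exact at zero coupling and at infinite repulsion. The state $\Psi_*$ plays this role on the attractive side. It has no adjustable parameter, and its error is controlled by Eq.~(\ref{error}) without numerical input.

The results have two limitations. For $N>2$ they concern attraction only. Also, the explicit bounds do not close at intermediate coupling, where their difference is at most $(d-1)/2$ but can be of that order. There Eq.~(\ref{Estar}) expresses a further upper bound as an integral of a positive elementary function. We have not evaluated it numerically.

\section{Conclusion}

We have extended the matching of the Bethe ansatz to a harmonic trap from two atoms to any number of attracting fermions. The resulting family contains the exact two-atom state. It also contains an elementary state whose energy error vanishes at both zero and infinite attraction. The Schur positivity of LLT polynomials turns the same family into a lower bound, exact for two atoms and in both limits. In particular, hard-core dimers and free unpaired atoms bound the energy from below at every attraction and in every smooth convex confining trap. A sharper explicit upper bound in the crossover, and an extension to more spin components, remain open.

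\end{document}
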